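# The limit sets of the sixth Painlevé transcendents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limit sets of solutions of the sixth Painlevé equation as $x\to0$ on the universal cover, for all values of the parameters. Limits are taken in a model of Okamoto's space whose fibre over $x=0$ has two components. Apart from at most four values of a monodromy trace, the limit set is a point, a half-infinite chain of rational curves, or a doubly infinite chain. We also treat the remaining values, and prove that the limit set is compact exactly when it is a point or the solution is of Riccati type. This sharpens and corrects a theorem of Heu, Joshi and Radnović.

## 1. Introduction

We study the sixth Painlevé equation

$$
\begin{aligned}
y''={}&\frac12\Big(\frac1y+\frac1{y-1}+\frac1{y-x}\Big)y'^2-\Big(\frac1x+\frac1{x-1}+\frac1{y-x}\Big)y'\\
&+\frac{y(y-1)(y-x)}{2x^2(x-1)^2}\Big(\theta_\infty^2-\frac{\theta_0^2x}{y^2}+\frac{\theta_1^2(x-1)}{(y-1)^2}+\frac{(1-\theta_x^2)x(x-1)}{(y-x)^2}\Big)
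\end{aligned}
$$

with arbitrary complex parameters. Near $x=0$ a solution is a meromorphic function of $t=\log x$ on a left half-plane. Throughout, $x\to0$ means $\Re t\to-\infty$, with no restriction on $\arg x$.

Put $u=y$, $\theta=\frac12(\theta_0+\theta_x+\theta_1+\theta_\infty-1)$ and $\bar\theta=\theta-\theta_\infty$. With dots for $t$-derivatives, the equation is equivalent to $\dot u=\partial E/\partial v$, $\dot v=-\partial E/\partial u$, where

$$
(x-1)E=u(u-1)(u-x)v^2-\{\theta_0(u-1)(u-x)+\theta_1u(u-x)+(\theta_x-1)u(u-1)\}v+\theta\bar\theta(u-x).
$$

This system is regular on Okamoto's spaces of initial values $\mathrm{Oka}(x)$ [12], and by a *solution* we mean any of its integral curves there. A *Riccati solution* is one that meets a compact curve in $\mathrm{Oka}(x)$. Such solutions are expressed through hypergeometric functions.

The trace $p=\operatorname{tr}(M_0M_x)$ of the associated linear monodromy is constant along each solution. Write

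$$p=-2\cos\pi\nu,\qquad 0\le\Re\nu\le1 .$$

We call $p$ *special* if it is one of the numbers $-2\cos\pi(\theta_1\pm\theta_\infty)$, $2\cos\pi(\theta_0\pm\theta_x)$.

Heu, Joshi and Radnović [6, Theorem 7.2] state that the limit set of every solution in their limit space is non-empty, compact, connected and invariant. We compute the limit set, in a space $\mathcal X$ that adds a second component to the fibre over $x=0$. For each $p$, this fibre contains a chain of rational curves with energies $(\nu-j)^2$, $j\in\mathbb Z$. There are three main results.

**(a) Repulsion from infinity.** Theorem 4.2 gives a proper function that almost decreases along every ray $\arg x=\mathrm{const}$, with an error independent of the solution.

**(b) Poles and zeroes.** Let $y$ be a non-Riccati solution that is not meromorphic at $0$. If $-2<p<2$, it has a limit as $x\to0$. Otherwise it takes every value of the Riemann sphere infinitely often in every neighbourhood of $0$ (Theorem 6.1).

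**(c) The limit set.** For non-special $p$, Theorem 5.2 gives the following answer.

| Trace | Limit set |
|---|---|
| $p\notin[-2,2]$ | the whole doubly infinite chain |
| $p=\pm2$ | all curves of non-zero energy in the half-infinite chain |
| $-2<p<2$ | one point |

The theorem also covers special $p$ and characterizes compactness. In particular, the compactness asserted in [6] fails for almost every solution (Corollary 6.2).

### 1.1. Background

The study of limit sets in Okamoto's space goes back to Duistermaat and Joshi [1]. The idea of controlling a solution near infinity by its energy comes from [1, 6].

Jimbo [10] related the behaviour of generic solutions in sectors to their monodromy. Shimomura [14] constructed convergent families in spiral domains, using essentially the variables $y$ and $x/y$ that we use below. The closest work to ours is Guzzetti's elliptic representation [3]. For generic parameters and monodromy, with $p\ne\pm2$, it describes a solution in a sequence of spiral domains, one for each shift of $\nu$. From it one can read off that each curve of our chain is approached when $\nu$ is not real, and that there is a single limit when $\nu$ is real. Further families, including logarithmic ones, appear in [4, 15], and sequences of poles in [5, 15]. Iwasaki [8] classified the finitely branched solutions.

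The descriptions in [3, 10, 14, 15] concern given families of solutions in given domains. Here we start from an arbitrary solution and work on the whole half-plane. This is what allows us to show that there are no other limit points, to remove all genericity assumptions, and to find the infinite limit sets of the logarithmic solutions.

### 1.2. Outline of the paper

Section 2 constructs $\mathcal X$, and Section 3 describes the vector field over $x=0$. The main estimate is in Section 4. Section 5 determines the limit set, Section 6 gives consequences, and Section 7 concludes. Computations in charts are collected in Appendix A.

## 2. The construction of the space

Put $\kappa=\theta_0+\theta_x-1$, $d=\theta_x-\theta_1$, and

$$P=uv,\qquad w=x/u,\qquad s=2P-\kappa,\qquad \tilde s=1-s,$$

$$a=(s-\theta_1)^2-\theta_\infty^2=4(P-\theta)(P-\bar\theta),\qquad b=(\tilde s-\theta_x)^2-\theta_0^2=4P(P-\theta_0).$$

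Expanding the Hamiltonian gives

$$(1-x)E=P(P-\kappa)-\tfrac14ua-\tfrac14wb+x\big(P^2-(\theta_0+\theta_1)P+\theta\bar\theta\big).$$

Hence the function $h$ defined by

$$(1-x)h=s^2-ua-wb+x\big((s+d-1)^2+d\big)\tag{2.1}$$

differs from $4E+\kappa^2$ by a constant multiple of $x/(1-x)$. Since $\log u$ and $P$ are canonically conjugate, the system becomes

$$\dot u=\tfrac12uh_s,\qquad \dot w=w\big(1-\tfrac12h_s\big),\qquad \dot s=\frac{ua-wb}{2(1-x)},\qquad x=uw.\tag{2.2}$$

It is holomorphic on $\mathcal N=\{(u,w,s)\in\mathbb C^3:|uw|<\frac14\}$. It is invariant under

$$u\leftrightarrow w,\qquad s\leftrightarrow\tilde s,\qquad \theta_1\leftrightarrow\theta_x,\qquad \theta_\infty\leftrightarrow\theta_0,\tag{2.3}$$

which takes $h$ to $\tilde h=h-2s+1$. This is Okamoto's symmetry $y\mapsto x/y$ [13].

Appendix A lists three charts of Okamoto's space that contain the points with $u=\infty$ and those with $(u,v)=(1,\infty)$. In them $h$ and the vector field are holomorphic, also at $x=0$. Let $\mathcal O$ be the union of the parts of $\mathcal N$ and of these charts where $|x|<\frac14$ and $|w|<\frac12$. Let $\tilde{\mathcal O}$ be its counterpart under (2.3). Define $\mathcal X$ by gluing $\mathcal O$ and $\tilde{\mathcal O}$ along $\{|u|<\frac12,\ |w|<\frac12\}\subset\mathcal N$.

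The maps $u,w:\mathcal X\to\mathbb P^1$ separate points that do not lie in a common piece, so $\mathcal X$ is a Hausdorff complex threefold. It carries a holomorphic vector field with $\dot x=x$, and its fibre over $x\neq0$ is $\mathrm{Oka}(x)$. A solution is therefore a holomorphic map $t\mapsto m(t)\in\mathcal X$ on a left half-plane.

The fibre over $0$ is $\mathcal X_0=\mathcal X_+\cup\mathcal X_-$, where $\mathcal X_+\subset\mathcal O$ and $\mathcal X_-\subset\tilde{\mathcal O}$ are the closures of $\{w=0\}$ and $\{u=0\}$ in the chart $\mathcal N$. These smooth irreducible surfaces cross along the line $\Gamma=\{u=w=0\}$, which has coordinate $s$. The surface $\mathcal X_+\setminus\Gamma$ is the part $u\ne0$ of the limit space of [6], with its infinity set removed.

**Lemma 2.1.** *For every $R$, the subset $\{|h|\le R,\ |w|\le\frac14,\ |x|\le\frac18\}$ of $\mathcal O$ is compact.*

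The proof is in Appendix A. Every statement about $\mathcal O$ and $h$ has a counterpart for $\tilde{\mathcal O}$ and $\tilde h$.

## 3. The vector field in the limit space

Every point of $\Gamma$ is an equilibrium. On $\mathcal X_+$ the function $h=s^2-ua$ is a first integral, and its fibres are compact by Lemma 2.1. The same holds for $\tilde h$ on $\mathcal X_-$. So the flow $\Phi^\tau$ on $\mathcal X_0$ is defined for all $\tau\in\mathbb C$. The *exponent* of an invariant curve at an equilibrium is the eigenvalue of the vector field along that curve.

**Lemma 3.1.** *Let $c\neq0$. The fibre $\{h=c^2\}\subset\mathcal X_+$ is a reduced chain of at most three smooth rational curves that cross transversally. It is irreducible exactly when $c^2\ne(\theta_1\pm\theta_\infty)^2$. Its two ends meet $\Gamma$ transversally at $s=c$ and $s=-c$. Its equilibria are these two points and the crossing points. Going from $s=c$ to $s=-c$, each component has exponent $c$ at its first equilibrium and $-c$ at its second.*

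The proof is in Appendix A. We call the crossing points in these fibres, and in their counterparts in $\mathcal X_-$, *cut points*. The fibre $\{h=0\}$ meets $\Gamma$ only at $s=0$.

**Lemma 3.2.** *The trace $p$ extends holomorphically to $\mathcal X$, and*

$$p=-2\cos\pi\sqrt h\ \text{ on }\mathcal X_+,\qquad p=2\cos\pi\sqrt{\tilde h}\ \text{ on }\mathcal X_-.$$

*Proof.* The Painlevé flow preserves the monodromy of $\varphi_{\lambda\lambda}+A\varphi_\lambda+B\varphi=0$, where

$$A=\frac{1-\theta_0}{\lambda}+\frac{1-\theta_1}{\lambda-1}+\frac{1-\theta_x}{\lambda-x}-\frac1{\lambda-u},$$

$$B=\frac{1}{\lambda(\lambda-1)}\Big(\theta\bar\theta+\frac{(1-x)E}{\lambda-x}+\frac{(u-1)P}{\lambda-u}\Big),$$

and $\lambda=u$ is an apparent singularity [9, Chapter 3]. The function $p$ is $e^{-\pi i(\kappa+1)}$ times the trace of the monodromy around $0$ and $x$. It is holomorphic on $\mathcal X\setminus\mathcal X_0$.

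For $|u|,|w|<\frac12$ we may compute it on the circle $|\lambda|=\frac12$, where $A$ and $B$ are holomorphic in $(u,w,s)$. So $p$ extends to a neighbourhood of $\Gamma$. By Hartogs' theorem, a function holomorphic off an irreducible hypersurface extends across all of it if it extends across one point. Hence $p$ extends to $\mathcal X$.

On $\Gamma$ we have $E=P(P-\kappa)$, and the exponents at $\lambda=0$ are $P$ and $\kappa+1-P$. Therefore $p=-2\cos\pi s=2\cos\pi\tilde s$ on $\Gamma$. Being a first integral, $p$ is constant on the irreducible fibres of $h$ and $\tilde h$. These meet $\Gamma$ and fill dense subsets of $\mathcal X_\pm$, which gives the formulas. ∎

Fix a value $p=-2\cos\pi\nu$. Its level set in $\mathcal X_0$ is $Z=\bigcup_{j\in\mathbb Z}Z_j$, where

$$Z_j=\{h=(\nu-j)^2\}\subset\mathcal X_+\quad(j\text{ even}),\qquad Z_j=\{\tilde h=(\nu-j)^2\}\subset\mathcal X_-\quad(j\text{ odd}).$$

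The fibres $Z_j$ and $Z_{j+1}$ meet at a point $q_j\in\Gamma$, at which $\{s,\tilde s\}=\{\nu-j,\ j+1-\nu\}$. The chain $Z$ contains cut points only if $p$ is special.

- If $p\neq\pm2$, the $Z_j$ are distinct and $Z$ is doubly infinite. We call $\{q_0\}$ the *core* of $Z$. A *link* is the closure of a connected component of $Z\setminus\{\text{cut points}\}$.
- If $p=\pm2$, then $\nu\in\{0,1\}$ and $Z_j=Z_{2\nu-j}$, so $Z$ is half-infinite. Its *core* is the fibre $Z_\nu$ of zero energy, which meets the rest of $Z$ at $q_0$.

The words *below* and *above* will mean nearer to and farther from the core along the chain.

Put $\omega=-1$ if $\nu$ is real. Otherwise choose $\omega=-1+ik$, with $k$ real and $0<\Re\nu+k\Im\nu<1$. We call $r\mapsto\Phi^{\omega r}$, $r\in\mathbb R$, the *real flow*. By Lemma 3.1, on each irreducible component of $Z$ not contained in the core, the real flow runs from the upper equilibrium to the lower one.

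## 4. Estimates

In this section the constants $C$ depend only on the parameters.

**Lemma 4.1.** *On $\mathcal O$ we have $|\dot h|\le C(|x|+|w|)(1+|h|)$.*

*Proof.* By continuity we may work in $\mathcal N$. The derivative of $h$ along the flow is its $t$-derivative at fixed $u$ and $s$. So (2.1) gives

$$(1-x)\dot h=xh+wR,\qquad R=u\big((s+d-1)^2+d\big)-b.$$

Put $Q=(1-u)s$ and $T=(1-u)s^2+2\theta_1us$. Collecting powers of $s$, we find

$$(1-x)h=(1-w)T-2(\theta_x-1)wQ+O(1+|u|),$$

$$R=-T-2(\theta_x-1)Q+O(1+|u|).$$

The identity $Q^2+2\theta_1uQ=(1-u)T$ shows that $|Q|\le\delta|T|+C_\delta(1+|u|)$ for every $\delta>0$. As $|1-w|\ge\frac12$, the first formula gives $|T|+|Q|\le C(1+|u|+|h|)$. The second gives the same bound for $R$. Since $uw=x$, the lemma follows. ∎

Thus $h$ changes slowly while $|w|\lesssim|u|$, and $\tilde h$ changes slowly while $|u|\lesssim|w|$. We interpolate between them. Let $\chi$ be a smooth non-decreasing function equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. For small $x\neq0$ put

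$$\varrho=\log|u/w|,\qquad \Lambda=\chi(\varrho)\log(1+|h|^2)+(1-\chi(\varrho))\log(1+|\tilde h|^2).$$

**Theorem 4.2.** *There are $\varepsilon>0$ and $C$, depending only on the parameters, such that every solution satisfies*

$$\Lambda(m(t-r))\le\Lambda(m(t))+Ce^{\Re t/2}\qquad(\Re t\le\log\varepsilon,\ r\ge0).$$

*The sets $\{\Lambda\le R,\ 0<|x|\le\varepsilon\}$ are relatively compact in $\mathcal X$. In particular, every solution remains in a compact set on each horizontal half-strip.*

*Proof.* Put $\delta=|x|^{1/2}$ and take $\varepsilon\le1/64$. Where $\chi>0$ we have $|w|\le\sqrt e\,\delta\le\frac14$, and where $\chi<1$ the same holds for $|u|$. Hence $\Lambda$ is well defined, and Lemma 2.1 gives the relative compactness.

Differentiate along the real $t$-direction. By Lemma 4.1 and its counterpart,

$$\dot\Lambda=\chi'(\varrho)\,\dot\varrho\,\log\frac{1+|h|^2}{1+|\tilde h|^2}+O(\delta).$$

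Where $\chi'\ne0$, both $u$ and $w$ are $O(\delta)$. Put $\mu=2s-1$ and $L=1+|\mu|$. Then

$$\dot\varrho=\Re(h_s-1)=\Re\mu+O(\delta L),$$

$$h-\tilde h=\mu,\qquad h+\tilde h=\tfrac12(\mu^2+1)+O(\delta L^2).$$

It follows that

$$|h|^2-|\tilde h|^2=\tfrac12(1+|\mu|^2)\Re\mu+O(\delta L^3).$$

For small $\varepsilon$, both $1+|h|^2$ and $1+|\tilde h|^2$ are comparable to $L^4$. By the mean value theorem, the logarithm above equals $(|h|^2-|\tilde h|^2)/D$ with $D>0$ comparable to $L^4$. Therefore

$$\dot\varrho\,\log\frac{1+|h|^2}{1+|\tilde h|^2}=\frac{(1+|\mu|^2)(\Re\mu)^2}{2D}+O(\delta)\ge-C\delta .$$

So $\dot\Lambda\ge-Ce^{\Re t/2}$, and we integrate from $t-r$ to $t$. ∎

## 5. The limit set

**Definition 5.1.** The *limit set* $\Omega$ of a solution is the set of all limits in $\mathcal X$ of sequences $m(t_k)$ with $\Re t_k\to-\infty$.

**Theorem 5.2.** *For all parameters and every solution, $\Omega$ is a non-empty, closed, connected, invariant subset of $Z$. Moreover:*

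1. *If $p\notin[-2,2]$, then either $\Omega$ is a link, or it is a cut point and $y$ is meromorphic at $0$.*
2. *If $-2<p<2$, then $\Omega$ is a single point, namely $q_0$ or a cut point.*
3. *Let $p=\pm2$ and let $y$ be non-Riccati. If $y$ is single-valued near $0$, it is meromorphic there and $\Omega$ is a point. Otherwise $\Omega$ is the union of all components of $Z$ above one point, which is $q_0$ or a cut point.*
4. *$\Omega$ is compact if and only if it is a point or $y$ is a Riccati solution.*

*If $p$ is not special, then*

$$\Omega=Z\quad(p\notin[-2,2]),\qquad\Omega=\{q_0\}\quad(-2<p<2),\qquad\Omega=\bigcup_{j>\nu}Z_j\quad(p=\pm2).$$

The set $\Omega$ is closed by definition, non-empty by Theorem 4.2, and contained in $Z$ by Lemma 3.2. If $m(t_k)\to z$, then $m(t_k+\tau)\to\Phi^\tau z$ locally uniformly in $\tau$. So $\Omega$ is invariant. In particular, if it contains a non-equilibrium point of a component outside the core, it contains that component.

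We also use the following fact. If $\Omega$ is compact, then $m(t)$ tends to $\Omega$ uniformly as $\Re t\to-\infty$, and $\Omega$ is connected. Indeed, on a sufficiently remote half-plane, $m$ avoids the boundary of any given compact neighbourhood of $\Omega$, and half-planes are connected.

The next lemma is a version of the classical passage near a saddle of a holomorphic foliation (compare [11]).

**Lemma 5.3.** *If $\Omega$ contains a point $q\in\Gamma$ with coordinate $s_*\notin[0,1]$, then it contains both components of $Z$ through $q$.*

*Proof.* Choose $\omega'$ with $\Re(\omega's_*)>0>\Re(\omega'(1-s_*))$. By (2.2), in a small box around $q$ the flow in the direction $\omega'$ makes $|u|$ increase and $|w|$ decrease at exponential rates, while $\dot s=O(|u|+|w|)$. As long as $|u|,|w|\le\delta$, the total change of $s$ is thus $O(\delta)$.

Let $m(t_k)\to q$. For small fixed $\delta$, the path $m(t_k+\omega'r)$ remains in the box until $|u|=\delta$. Up to that time $|x|\le\delta|w(t_k)|\to0$. So $\Omega$ contains a point near $q$ with $w=0$ and $|u|=\delta$. This is a non-equilibrium point of the component in $\mathcal X_+$. The direction $-\omega'$ gives the component in $\mathcal X_-$. ∎

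The lemma applies to every $q_j$ outside the core, and to $q_0$ when $\nu$ is not real. By a *ray* we now mean a half-line $t_1+\omega r$, $r\ge0$.

**Proposition 5.4.** *There is a unique set $K$, either the core or a cut point, to which $m(t)$ tends along every ray. Each $z\in\Omega\setminus K$ lies above $K$, and $\Omega$ contains all components between $z$ and $K$.*

*Proof.* We use the Butler–McGehee argument [2]. Let $K'$ be the core or a cut point, and let $m(t_k)$ tend to a point of $K'$. Take a compact neighbourhood $\mathcal U$ of $K'$ that contains no equilibrium of $Z$ outside $K'$. There are two possibilities.

(A) For all large $k$, the solution stays in $\mathcal U$ along the ray from $t_k$. The limit set along such a ray lies in $Z\cap\mathcal U$ and is invariant under the real flow. Hence it lies in $K'$.

(B) Infinitely many of these rays reach $\partial\mathcal U$, for the first time at $r=r_k$. Since $K'$ is invariant, $r_k\to\infty$. A limit point of $m(t_k+\omega r_k)$ lies in $\Omega\setminus K'$, and its backward real orbit stays in $\mathcal U$. So $\Omega$ contains the component just below $K'$. This cannot happen when $K'$ is the core.

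Now start at any $z\in\Omega$ and move down the chain. With each component, $\Omega$ contains its lower equilibrium. At a point $q_j$ outside the core we continue by Lemma 5.3. At a cut point we stop in case (A) and continue in case (B). After finitely many steps we reach a set $K$ to which $m$ tends along some ray.

As $K$ is compact and invariant under the complex flow, $m$ then tends to $K$ along every parallel ray, uniformly in half-strips. The candidates for $K$ are disjoint, so $K$ does not depend on $z$. ∎

**Lemma 5.5.** *Let $p\neq\pm2$, and let $e\in Z$ be a cut point.*

1. *If $\Omega$ contains the component just above $e$, then $K=e$.*
2. *If $p\notin[-2,2]$ and $\Omega=\{e\}$, then $y$ is meromorphic at $0$.*
3. *If $-2<p<2$, then $\Omega=K$.*

*Proof.* We use Poincaré linearization in the following form. Suppose that $\dot\alpha=\alpha(c+f)$ near an equilibrium that attracts exponentially in the direction $\omega$, where $f$ vanishes at the equilibrium. Then

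$$\hat\alpha=\alpha\exp\int_0^\infty\omega\,f\circ\Phi^{\omega r}\,dr$$

is $\alpha$ times a holomorphic unit, and $\dot{\hat\alpha}=c\hat\alpha$.

As $\nu\notin\mathbb Z$, Lemmas 3.1 and 3.2 show that $p|_{\mathcal X_0}$ has a non-degenerate critical point at $e$. The Morse lemma with a parameter gives coordinates $(x,\alpha,\beta)$ in which the function $p$ equals $g(x)+\alpha\beta$. The flow preserves $p$ and permutes the fibres of $x$. Hence the critical curve $\alpha=\beta=0$ is invariant and $g$ is constant. Our level set is therefore the union of two invariant sheets, $\alpha=0$ and $\beta=0$.

Let $\beta=0$ be the sheet containing the component above $e$, and let $c$ be the exponent of that component at $e$. Then $\Re(\omega c)<0$. On this sheet we may arrange that $\dot x=x$ and $\dot\alpha=c\alpha$, so that $\alpha=\alpha_0e^{ct}$ along a solution. On the other sheet, $|\beta|$ increases in the direction $\omega$ unless $\beta=0$.

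(1) The solution enters the sheet $\beta=0$ arbitrarily near $e$, and then tends to $e$ along a ray.

(2) If $K=e$, the solution must lie in the sheet $\beta=0$. If $\Omega=\{e\}$, then $\alpha_0e^{ct}$ is bounded on a half-plane. Since $c$ is not real, $\alpha_0=0$. The solution is then the curve $\alpha=\beta=0$, which is holomorphic in $x$.

(3) If $K=e$, then $c>0$, so $(x,\alpha)\to0$ uniformly as $\Re t\to-\infty$. If $K=\{q_0\}$, then $\partial p/\partial s\neq0$ at $q_0$, so $u,w$ are coordinates on the level set. After multiplication by units they satisfy $\dot u=\nu u$ and $\dot w=(1-\nu)w$, with $0<\nu<1$. Again the convergence is uniform. ∎

For $p=\pm2$ it is enough, by (2.3), to treat $p=-2$. Then $\nu=0$, $\omega=-1$, and the core is $Z_0\subset\mathcal X_+$.

**Lemma 5.6.** *Let $p=-2$ and $K=Z_0$. There is a polynomial $\Pi$ such that $1/u-\Pi(t)\to0$ in every horizontal half-strip.*

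1. *If $(\theta_1,\theta_\infty)\ne(0,0)$, then $\Omega\cap Z_0=\{q_0\}$ and $\Omega\ne\{q_0\}$.*
2. *If $\theta_1=\theta_\infty=0$, then $\Omega\subset Z_0$.*

*Proof.* Put $\psi=1/u$ and $\gamma=\theta_1^2-\theta_\infty^2$. On $\mathcal X_+\setminus\Gamma$ we have $\dot\psi=s-\theta_1-\psi s$, which gives

$$\dot\psi^2=h\psi^2+(\gamma-h)\psi+\theta_\infty^2,\qquad \ddot\psi=h\psi+\tfrac12(\gamma-h).$$

On $\mathcal O\setminus\{u=0\}$, the differences between the two sides are holomorphic. After multiplication by $u^2$ and $u$ respectively, they extend holomorphically across $u=0$ and vanish on $\mathcal X_+$.

Let $\mathcal U\subset\mathcal O$ be a small compact neighbourhood of $Z_0$ on which $|h|\le1$. A holomorphic function vanishing on $\mathcal X_+$ is $O(|x|+|w|)=O(|x|(1+|\psi|))$ on $\mathcal U$. Applying this to $p+2\cos\pi\sqrt h$ shows that $h=O(|x|(1+|\psi|))$ along our solution in $\mathcal U$. Hence, there,

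$$\ddot\psi=\tfrac12\gamma+O\big(|x|(1+|\psi|)^2\big),\qquad \dot\psi^2=\gamma\psi+\theta_\infty^2+O\big(|x|(1+|\psi|)^3\big).\tag{5.1}$$

Shrink $\mathcal U$ so that $|x|+|w|$ is small on it. The second relation then gives $|\dot\psi|\le C+\frac1{10}|\psi|$. So on any segment from $t_1$ to $t$ along which $m$ stays in $\mathcal U$,

$$1+|\psi(t)|\le C(1+|\psi(t_1)|)\,e^{|t-t_1|/10}.$$

The solution tends to $Z_0$ in each horizontal half-strip, so the errors in (5.1) decay exponentially there. Consequently

$$\psi(t)=\Pi(t)+\int_0^\infty r\,\big(\ddot\psi(t-r)-\tfrac12\gamma\big)\,dr$$

for a polynomial $\Pi$ with $\Pi''=\gamma/2$ and $\Pi'^2=\gamma\Pi+\theta_\infty^2$. Any two half-strips lie in a third, so $\Pi$ does not depend on the half-strip. It is constant exactly when $\theta_1=\theta_\infty=0$.

Suppose that $m(t_k)\to z\in Z_0\setminus\{q_0\}$. Case (B) of Proposition 5.4 is impossible at the core, so the rays from $t_k$ stay in $\mathcal U$ for large $k$. The integral at $t=t_k$ is then $O(|e^{t_k}|)$. Therefore

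$$\Pi(t_k)\to\psi(z)\in\mathbb C.\tag{5.2}$$

(1) Here $\Pi$ is non-constant and $|t_k|\to\infty$, so (5.2) is impossible. Hence $\Omega\cap Z_0=\{q_0\}$.

Suppose that $\Omega=\{q_0\}$. Then $u$, $w$ and $\dot u/u$ tend to $0$ uniformly. On a half-plane $\Re t\le-L$ where $|w|\le1$, the harmonic function $-\log|u|$ is at most $L$ on the boundary line. It is also $o(|\Re t|)$ uniformly in $\Im t$. By the Phragmén–Lindelöf principle it is at most $L$ throughout. This contradicts $u\to0$.

(2) Here $\Pi$ is constant. Suppose that $m(t_k)\to q_0$. Along the ray from $t_k$, which stays in $\mathcal U$, the modulus $|\psi|$ passes from a large value to $|\Pi|$. This produces a point of $\Omega\cap Z_0$ with $|\psi|=|\Pi|+1$, contradicting (5.2). So $q_0\notin\Omega$, and Proposition 5.4 gives $\Omega\subset Z_0$. ∎

The last lemma uses the following results of Inaba, Iwasaki and Saito [7]; see also [8, §§2–4]. For all parameters, the three monodromy traces $(p,p',p'')$ define a proper holomorphic map from $\mathrm{Oka}(x)$ onto an affine cubic surface. This map is the minimal resolution of that surface. In particular it is injective off the finitely many compact curves, which carry the Riccati solutions. Continuation around $x=0$ fixes $p$ and acts on $(p',p'')$ by an affine map whose linear part has determinant $1$ and trace $p^2-2$.

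**Lemma 5.7.** *If $p\notin(-2,2)$ and $\Omega$ is compact, then the solution is Riccati or single-valued near $0$. Every Riccati solution has compact $\Omega$.*

*Proof.* If $\Omega$ is compact and $\Re t_0$ is sufficiently negative, the points $m(t_0+2\pi in)$, $n\in\mathbb Z$, lie in a compact subset of $\mathrm{Oka}(e^{t_0})$. So the orbit of $(p',p'')$ is bounded.

For $p\notin[-2,2]$, the linear part of the affine map has no eigenvalue of modulus one. For $p=\pm2$ it is unipotent, so orbits are polynomial in $n$. In both cases a bounded orbit is a fixed point. Unless the solution is Riccati, this gives $m(t_0+2\pi i)=m(t_0)$.

For the second statement, the compact curves over the circle $|x|=\varepsilon$ form a compact set, on which $\Lambda$ is bounded. By Theorem 4.2, $\Lambda$ is then bounded along a Riccati solution on the whole half-plane. ∎

*Proof of Theorem 5.2.* If $K$ is a point, or if $\Omega\cap K=\{q_0\}$, then $\Omega$ is connected by Proposition 5.4. In the remaining case, Lemma 5.6(2) shows that it is compact, and hence connected.

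(1) By Proposition 5.4 and Lemma 5.5(1), $\Omega$ lies in a single link. By Lemma 5.3 it is that whole link, unless it is a cut point. In the latter case Lemma 5.5(2) applies.

(2) This is Lemma 5.5(3).

(3) Let $p=-2$, and suppose first that $y$ is single-valued. If $K$ is a cut point, convergence on one period strip gives $\Omega=K$. Then $y$ has a limit in $\mathbb P^1$, so it is meromorphic at $0$.

If $K=Z_0$, periodicity forces $\Pi$ to be constant. Then $1/y$ is bounded and $y$ is again meromorphic. The coordinates of a chart at a point $z\in\Omega$ are then meromorphic in $x$ and bounded along a sequence $x_k\to0$. So they converge, and $\Omega=\{z\}$.

If $y$ is not single-valued, $\Omega$ is not compact by Lemma 5.7. By Proposition 5.4 it contains every component above $K$. When $K=Z_0$, Lemma 5.6 gives $\Omega\cap Z_0=\{q_0\}$.

(4) In view of (2), (3) and Lemma 5.7, it remains to consider a single-valued solution with $p\notin[-2,2]$. The map $\Phi^{2\pi i}$ fixes $\Omega$ pointwise. All exponents are non-real, so it fixes no component of $Z$ pointwise. By (1), $\Omega$ is a point.

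Finally, let $p$ be non-special, so that $Z$ has no cut points. The first two formulas follow from (1) and (2). If $p=-2$, then $K=Z_0$ and $\theta_1^2\neq\theta_\infty^2$. By Lemma 5.6(1) and Proposition 5.4, $\Omega$ meets $Z_0$ only at $q_0$ and contains $Z_1$. By Lemma 5.3 it contains every $Z_j$ with $j\ge1$. The case $p=2$ is symmetric. ∎

## 6. Poles, zeroes and the limit set in Okamoto's space

**Theorem 6.1.** *Let $y$ be a non-Riccati solution. If $-2<p<2$, or if $y$ is meromorphic at $0$, then $y$ has a limit in $\mathbb P^1$ as $x\to0$, uniformly in $\arg x$. In every other case, each of the equations*

$$y=y_0\quad(y_0\in\mathbb P^1),\qquad y=x$$

*has infinitely many roots in every half-plane $\Re t<-L$.*

*Proof.* The first statement follows from Theorem 5.2(2). In the other cases, Theorem 5.2 shows that $\Omega$ contains $Z_j$ for infinitely many $j$ of each parity. So it contains an irreducible fibre $\{h=c^2\}$ with $c\neq0$.

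On this fibre $u=(s^2-c^2)/a$ is a non-constant rational function, which vanishes at both equilibria. Each $y_0\ne0$ is therefore taken at a non-equilibrium point $z$. If $m(t_k)\to z$, then $u(t_k+\tau)$ converges to the non-constant function $u(\Phi^\tau z)$. Hurwitz's theorem gives roots of $y=y_0$ near $t_k$.

The equations $y=0$ and $y=x$ read $w=\infty$ and $w=1$. They are handled in the same way on an irreducible fibre in $\mathcal X_-$. ∎

We now return to the limit set $\Omega_{u,v}$ of [6, Definition 7.1], which is taken in the space denoted there by $\mathcal S(0)\setminus\mathcal I(0)$. Its part with $u\neq0$ is $\Omega\cap(\mathcal X_+\setminus\Gamma)$, so it is given by Theorem 5.2.

**Corollary 6.2.** *If $p$ is not special and $p\notin(-2,2)$, then $\Omega_{u,v}$ is not contained in any compact subset of $\mathcal S(0)\setminus\mathcal I(0)$. If $\mathcal I(0)$ is taken to be the limit of the infinity sets $\mathcal I(x)$, then $\Omega_{u,v}$ is also disconnected.*

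*Proof.* The limiting Hamiltonian $E_0=\frac14(h-\kappa^2)$ is holomorphic on $\mathcal S(0)\setminus\mathcal I(0)$. It is unbounded on $\Omega_{u,v}$, because $\Omega$ contains infinitely many $Z_j$ with $j$ even.

With the stated convention for $\mathcal I(0)$, the locus $u=0$ of this space consists of two lines, on each of which $E_0$ is constant [6, §4]. So $E_0$ takes a countably infinite set of values on $\Omega_{u,v}$. ∎

Every value of $p$ occurs, since the monodromy map is surjective. The corollary therefore applies for all parameters and to almost all solutions.

## 7. Conclusion

Two properties sought in [6] hold in a modified form. Infinity repels solutions along rays $\arg x=\mathrm{const}$, and the limit set is connected once the component $\mathcal X_-$ is included. Compactness, however, is exceptional, because a typical solution reaches all the energies $(\nu-j)^2$ as $\arg x$ varies. The symmetries of [13] transfer these results to $x=1$ and $x=\infty$.

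For special $p$, the alternatives of Theorem 5.2 are distinguished by the set $K$ of Proposition 5.4. We have not expressed $K$ through the other monodromy traces. For Riccati solutions with $p=\pm2$, we have shown that $\Omega$ is a compact connected subset of $Z$, without listing its components.

## Appendix A. Charts

The three charts used in Section 2 are those of [6, 16]:

$$
\begin{aligned}
&\text{(I)}&&u=1+(\theta_1+\xi\eta)\eta,&&v=1/\eta;\\
&\text{(II)}&&u=1/\xi,&&v=\xi(\theta-\xi\eta);\\
&\text{(III)}&&u=1/\big(\xi(\xi\eta-\theta_\infty)\big),&&v=\xi(\xi\eta-\theta_\infty)(\xi\eta+\bar\theta).
\end{aligned}
$$

They do not depend on $x$, and $du\wedge dv=\pm\,d\xi\wedge d\eta$ in each. In chart (I),

$$(x-1)E=u(u-x)\xi-\big(\theta_0(u-x)+(\theta_x-1)u\big)(\theta_1+\xi\eta)+\theta\bar\theta(u-x).\tag{A.1}$$

In chart (II), $P=\theta-\xi\eta$ and $ua=-4\eta(P-\bar\theta)$. In chart (III), $P=\bar\theta+\xi\eta$ and $ua=4\eta$. In both, $w$ is a polynomial in $\xi,\eta,x$. Hence $h$ and the vector field are holomorphic in all three charts.

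*Proof of Lemma 2.1.* As $\mathcal N\cap\mathcal O$ is dense in $\mathcal O$, it is enough to consider a sequence in $\mathcal N$ with $h$ bounded, $|w|\le\frac13$ and $|x|\le\frac15$. We may assume that $u\to u_*\in\mathbb P^1$, and we find a convergent subsequence.

- If $u_*\neq1,\infty$, the coefficient $(1-u)(1-w)$ of $s^2$ in (2.1) stays away from $0$. So $s$ is bounded.
- If $u_*=1$ and $v$ is bounded, we remain in $\mathcal N$. Otherwise $\eta\to0$ in chart (I) along a subsequence, and (A.1) shows that $\xi$ is bounded.
- If $u_*=\infty$, dividing (2.1) by $u$ shows that $s$ is bounded, and then (2.1) shows that $ua$ is bounded. If $u(P-\theta)$ is bounded, we use chart (II). Otherwise, along a subsequence, $\xi=1/(u(P-\theta))\to0$ and $\eta=ua/4$ is bounded in chart (III). ∎

*Proof of Lemma 3.1.* At $x=0$ the charts add three lines to $\mathcal N$. On $\eta=0$ in (I) we have $h=-4\xi+\mathrm{const}$. On $\xi=0$ in (II) we have $h=(\theta_1+\theta_\infty)^2+4\theta_\infty\eta$. On $\xi=0$ in (III) we have $h=(\theta_1-\theta_\infty)^2-4\eta$. So the fibres cross these lines transversally, except that for $\theta_\infty=0$ the second line lies in $\{h=\theta_1^2\}$.

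If $a$ does not vanish at $s=\pm c$, the fibre is the smooth curve $u=(s^2-c^2)/a$, $s\in\mathbb P^1$. Otherwise choose the sign of $c$ so that $a=(s-c)(s-c')$. Then

$$h-c^2=(s-c)\big(s+c-u(s-c')\big).$$

- If $c'\neq\pm c$, there are two components, which cross at $u=2c/(c-c')$.
- If $c'=-c$, then $h-c^2=(s-c)(1-u)(s+c)$, a chain of three.
- If $c'=c$, then $\theta_\infty=0$, and in chart (II) we have $h-c^2=-4\xi\eta(c+\eta-\xi\eta)$. This is again a chain of three.

At a point of $\Gamma$ the exponent in $\mathcal X_+$ is $s$, by (2.2). Off $\Gamma$ the flow is Hamiltonian, so its equilibria are the crossing points, and the two exponents at each are opposite. The exponents at the two zeros of a vector field on $\mathbb P^1$ are also opposite. This determines all the exponents along the chain. ∎

## References

1. J. J. Duistermaat and N. Joshi, Okamoto's space for the first Painlevé equation in Boutroux coordinates, *Arch. Ration. Mech. Anal.* 202 (2011), 707–785.
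2. H. I. Freedman and P. Waltman, Persistence in models of three interacting predator-prey populations, *Math. Biosci.* 68 (1984), 213–231.
3. D. Guzzetti, The elliptic representation of the general Painlevé VI equation, *Comm. Pure Appl. Math.* 55 (2002), 1280–1363.
4. D. Guzzetti, Tabulation of Painlevé 6 transcendents, arXiv:1108.3401.
5. D. Guzzetti, Pole distribution of PVI transcendents close to a critical point, arXiv:1104.5066.
6. V. Heu, N. Joshi and M. Radnović, Global asymptotics of the sixth Painlevé equation in Okamoto's space, arXiv:2203.16016.
7. M. Inaba, K. Iwasaki and M.-H. Saito, Moduli of stable parabolic connections, Riemann–Hilbert correspondence and geometry of Painlevé equation of type VI, Parts I and II, arXiv:math/0309342, arXiv:math/0605025; Dynamics of the sixth Painlevé equation, *Sémin. Congr.* 14 (2006), 103–167.
8. K. Iwasaki, Finite branch solutions to Painlevé VI around a fixed singular point, arXiv:0704.0679.
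9. K. Iwasaki, H. Kimura, S. Shimomura and M. Yoshida, *From Gauss to Painlevé*, Vieweg, 1991.
10. M. Jimbo, Monodromy problem and the boundary condition for some Painlevé equations, *Publ. RIMS* 18 (1982), 1137–1161.
11. J.-F. Mattei and R. Moussu, Holonomie et intégrales premières, *Ann. Sci. École Norm. Sup.* 13 (1980), 469–523.
12. K. Okamoto, Sur les feuilletages associés aux équations du second ordre à points critiques fixes de P. Painlevé, *Japan. J. Math.* 5 (1979), 1–79.
13. K. Okamoto, Studies on the Painlevé equations I, *Ann. Mat. Pura Appl.* 146 (1987), 337–381.
14. S. Shimomura, A family of solutions of a nonlinear ordinary differential equation and its application to Painlevé equations (III), (V) and (VI), *J. Math. Soc. Japan* 39 (1987), no. 4.
15. S. Shimomura, The sixth Painlevé transcendents and the associated Schlesinger equation, *Publ. RIMS* 51 (2015).
16. T. Shioda and K. Takano, On some Hamiltonian structures of Painlevé systems, I, *Funkcial. Ekvac.* 40 (1997), 271–291.
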